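\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\cc}{{\cal C}}
\newcommand{\cu}{{\cal U}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{center}
{\LARGE\bf On the simulation of quantum circuits\\[2mm] with entangled inputs}\\
\bigskip
{\normalsize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Jozsa showed that a circuit with product input can be classically simulated in time $n\,\poly(2^D)$ if at most $D$ gates touch or cross each of its $n$ lines. We show that, for estimating output probabilities to additive error $\eps$, an arbitrary first layer of gates need not be counted. The input may be any product of entangled pairs, or of GHZ states, placed on arbitrary lines, and a circuit of size $m$ is still simulated in time $\poly(m,2^D,1/\eps)$. Exact simulation of this class is $\#$P-hard already for $D=3$. We may also replace $D$ by a weighted form of treewidth in which weak gates count only according to their strength. It follows that a one-way computation on a two dimensional cluster state of any size, measured row by row by a controller with logarithmic memory, can be efficiently simulated. These results come from a general theorem: a tensor network can be approximately contracted in time polynomial in the {\em norms} of its partial contractions, however many entries they have.
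\end{abstract}

\section{Introduction}\label{intro}

One way to locate the source of quantum speedup is to find structural conditions on a circuit that rule it out. Jozsa \cite{J} gave a simple condition of this kind. Let $D$ be the largest number, over all lines $i$, of 2-qubit gates acting on lines $j,k$ with $j\leq i\leq k$. Then a circuit on $n$ qubits with product input can be simulated in time $n\,\poly(2^D)$. Markov and Shi \cite{MS} proved a corresponding bound in terms of treewidth. Later work has replaced treewidth by rank-width and its refinements \cite{VDVB,KK,CL,dC}, and most recently by a parameter that also exploits symmetry \cite{Geerts}. All of these methods are exact, and they succeed when every intermediate tensor has a short exact description.

A single layer of long range gates can defeat them. Jozsa observed that gates on the pairs $(i,i+n/2)$ already make $D$ linear in $n$. In fact one such layer, followed by a circuit with $D=3$, has $\#$P-hard output probabilities (proposition \ref{hard}). So no exact method covers this class in polynomial time, whichever width parameter it uses, unless ${\rm P}={\rm P}^{\#{\rm P}}$. But a quantum computer itself only estimates probabilities to additive error. The purpose of this paper is to show that at this accuracy the first layer is free.

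To state the result we need a measure of gate strength. By the canonical decomposition \cite{KC}, every 2-qubit unitary can be written as
\begin{equation}\label{kak}
U=\sum_{a=0}^3 c_a\, A_a\otimes B_a,\qquad c_a\geq 0,\qquad \sum_a c_a^2=1,
\end{equation}
with all $A_a,B_a$ unitary and the $c_a$ proportional to the operator Schmidt coefficients of $U$. Put $\sigma(U)=\log_2\sum_a c_a$. Then $0\leq\sigma(U)\leq 1$, and for example $\sigma(e^{i\theta Z\otimes Z})\leq|\theta|/\ln 2$.

\begin{definition}\label{def1}
Let $\cc$ be a circuit of 1- and 2-qubit unitary gates with at least one gate on each line. Draw each 1-qubit gate as a dot and each 2-qubit gate as two dots, one on each of its lines. Join consecutive dots on a line by a {\em wire} of weight 1, and join the two dots of a gate $U$ by a {\em rung} of weight $\sigma(U)$. For a set $A$ of dots let $w(A)$ be the total weight of the wires and rungs with exactly one end in $A$. A {\em layout} is a rooted binary tree whose leaves are the dots. We identify each node $u$ with the set of leaves below it. The {\em width} of the layout is $W=\max_u w(u)$.
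\end{definition}

\begin{theorem}\label{main}
Let $\cc$ be a circuit with $m$ dots, given with a layout of width $W$, and let $0<\eps<1$. A randomised classical algorithm performs each of the following tasks in time $\poly(m,2^W,1/\eps)$.

(a) If the input is a product state, it samples the standard basis measurement of all output qubits to within total variation distance $\eps$.

(b) Suppose that the lines are divided arbitrarily into blocks, and that the input $\ket{\psi}$ is a product of block states. Suppose that either

\quad (b1) every block has at most two lines, and its state is arbitrary; or

\quad (b2) every block of two or more lines is in the state $(\ket{0\ldots0}+\ket{1\ldots1})/\sqrt2$.

\noindent Then for any 1-qubit operators $O_i$ of operator norm at most 1 it estimates $\bra{\psi}\cc^\dagger(O_1\otimes\cdots\otimes O_n)\,\cc\ket{\psi}$ to within $\eps$, with probability at least $2/3$.
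\end{theorem}

The placement of the blocks does not enter the definition of $W$. Part (b) includes the probability of any prescribed outcome on any subset of lines, so it also allows any $O(\log n)$ outputs to be sampled approximately. We will see that there are easily found layouts with $W\leq D+3$, and with $W=O(t)$ for treewidth $t$. Thus part (a) extends the classes of \cite{J,MS} to circuits with polynomially many weak gates across each cut, and part (b) gives the following.

\begin{corollary}\label{cor1}
Consider a poly sized circuit with product input, consisting of one layer of 2-qubit gates on arbitrary disjoint pairs followed by a circuit $\cc'$. If $\cc'$ has $D=O(\log n)$, or treewidth $O(\log n)$, then every marginal output probability can be estimated to within $1/\poly(n)$ in classical polynomial time.
\end{corollary}

The simulation is approximate, and the degree of our polynomial is large, so for the circuits treated in \cite{J} the original algorithm remains preferable. The gain is in the class of circuits covered.

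Several approximate methods are related to ours. Bravyi, Gosset and Movassagh \cite{BGM} estimate mean values of two dimensional circuits in polynomial time, and Coudron et al.\ \cite{Cou} estimate output probabilities for arbitrary connectivity. Both require constant depth, whereas our circuits may have polynomial depth. (Our theorem does not contain theirs.) Circuit cutting uses essentially the strength $\sigma(U)$ \cite{HL}, but its cost is exponential in the total strength of all the gates that are cut, rather than in the largest single cut. Kim et al.\ \cite{Kim} obtain polynomial bond dimension for spin chains with bounded interaction strength across each cut. The case of part (a) in which the dots are ordered line by line is a circuit analogue of their result, and the new point in (a) is the use of arbitrary layouts. Part (b) is our main contribution, and there the states need not have any such low rank approximation. Its closest antecedents concern communication rather than running time. Shi and Zhu \cite{SZ} used tensor norms to simulate two-party protocols at a communication cost independent of the shared entanglement, and Bri\"et et al.\ \cite{BBLV} bounded the advantage that shared GHZ states give in XOR games.

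Our proof combines the two formalisms of \cite{J}, low rank states and contraction of networks. Section \ref{trees} gives a rounding procedure for tree tensor networks. Section \ref{contract} uses it to contract any network whose partial contractions have small norm (theorem \ref{net}). Section \ref{simul} bounds these norms for circuits and gives an application to one-way computation.

As usual we count arithmetic operations on complex numbers. We regard the diagonalisation of an explicitly stored matrix, and sampling from an explicitly stored distribution, as polynomial time operations.

\section{Tree tensor networks}\label{trees}

A tensor is a complex array with a finite set of named indices, and $\|F\|$ denotes the Euclidean norm of its entries. For matrices, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_\infty$ is the operator norm, so that $|\langle F,G\rangle|\leq\|F\|_1\|G\|_\infty$.

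A {\em network} is a list of tensors in which each index is declared to be {\em free} or {\em summed}. An index may occur in any number of the tensors, but we require each summed index to occur in at least two. The {\em value} of the network is the product of its tensors, summed over the summed indices.

A {\em tree tensor network} (TTN) is a network of explicitly stored tensors in which each free index occurs once, each summed index occurs twice, and the summed indices join the tensors into a tree. Its size is its total number of entries, and we identify it with its value. Matrix product states are a special case. We use the following standard fact \cite{SDV}.

\medskip
\noindent {\bf Fact 1:} given a TTN $F$ and values for any subset of its free indices, we can in polynomial time compute the norm of the resulting slice, and sample the remaining indices with probability proportional to $|F|^2$.
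\medskip

Two TTNs on different trees cannot in general be contracted exactly in polynomial time, but the result can be estimated.

\begin{lemma}\label{sample}
Let $Z$ be the value of a network $F_1,\ldots,F_k$ and let $B=\prod_i\|F_i\|$.\\
(i) $\|Z\|\leq B$.\\
(ii) If there are no free indices and each $F_i$ is given as a TTN, then $Z$ can be estimated to within $\delta$, with failure probability $\beta$, in time polynomial in the total size, $B$, $1/\delta$ and $\log(1/\beta)$.
\end{lemma}

\noindent {\bf Proof:} Suppose first that there are no free indices. Let $o_i$ be the indices of $F_i$ that occur in an earlier tensor, and let $n_i$ be its other indices. Put $f_i(o_i)=\|F_i(o_i,\cdot)\|$. For $i=1,\ldots,k$ in turn, draw $n_i$ with probability $|F_i(o_i,n_i)|^2/f_i(o_i)^2$. If some $f_i(o_i)$ vanishes, stop and set $\xi=0$. A full assignment $z$ is reached with probability $q(z)=\prod_i|F_i|^2/f_i^2$, which is positive exactly when $\prod_iF_i(z)\neq0$. On reaching it set $\xi=\prod_iF_i(z)/q(z)$. Then $\E\,\xi=Z$ and
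\[
\E|\xi|^2\;\leq\;\sum_z\prod_i f_i(o_i)^2\;\leq\;\prod_i\sum_{o_i}f_i(o_i)^2\;=\;B^2 .
\]
The second inequality holds because every index occurs at least twice, so that $z$ is determined by $(o_1,\ldots,o_k)$. Hence $|Z|\leq B$. Part (ii) follows from fact 1 by taking medians of sample means for the real and imaginary parts. If there are free indices, append the tensor $\overline{Z}$ and sum over them. The case already proved gives $\|Z\|^2\leq B\|Z\|$. $\Box$

\medskip
\noindent {\bf Remark:} part (i) is a form of a known generalised H\"older inequality \cite{Fr}. For two tensors, part (ii) is the overlap estimator of Van den Nest \cite{VdN}. Similar sequential estimators are used for the sizes of database joins. $\Box$

\begin{lemma}\label{trace}
Let $Z$ be the value of a network of two tensors $F,G$. Divide its free indices into row indices and column indices, so that every row index occurs in $F$ and every column index occurs in $G$. Then $\|Z\|_1\leq\|F\|\,\|G\|$.
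\end{lemma}

\noindent {\bf Proof:} Let $c$ run over assignments to all the indices, free or summed, that are common to $F$ and $G$. The other indices of $F$ are row indices and the other indices of $G$ are column indices. So $Z$ is a sum over $c$ of matrices of rank at most one, with norms $\|F(c,\cdot)\|\,\|G(c,\cdot)\|$. Now apply the triangle and Cauchy--Schwarz inequalities. $\Box$

\medskip
Next consider a rooted binary tree with at most $m$ leaves, and a set of indices distributed among the leaves. (A leaf may receive none.) For a node $v$ let $H_v$ be the space of tensors on the indices below $v$, and let $d$ bound the dimension of $H_v$ at the leaves. For a tensor $X$ on all the indices, write $X^{(v)}$ for the matrix whose row indices are those below $v$. Call $X$ {\em $N$-tame} if $\|X^{(v)}\|_1\leq N$ for every node $v$. At the root this says $\|X\|\leq N$.

The next lemma rounds a tensor to a small TTN while hardly increasing its distance from any tame tensor. The tensor being rounded need not itself be tame. The construction is a sampled version of the hierarchical singular value decomposition \cite{Gr}.

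\begin{lemma}\label{round}
Let $Z$ be a tensor on these indices, given as a sum of at most four terms, each the value of a network of at most three TTNs on arbitrary trees. Let $B\geq1$ bound the sum, over the terms, of the product of the norms of the TTNs. Let $N\geq1$ and $0<\gamma<1$. With failure probability $\beta$ we can compute a TTN $\widehat Z$ such that
\begin{equation}\label{roundeq}
\|\widehat Z-X\|^2\leq\|Z-X\|^2+\gamma\qquad\mbox{for every $N$-tame $X$.}
\end{equation}
The size of $\widehat Z$ is $\poly(m,d,B,N,1/\gamma)$, independently of the size of the input. The time is polynomial in these parameters, the size of the input and $\log(1/\beta)$.
\end{lemma}

\noindent {\bf Proof:} By lemma \ref{sample}(i), $\|Z\|\leq B$. Put $\tau=\gamma/(11m(N+B))$. Working from the leaves to the root, we construct a projector $P_v$ on each $H_v$, together with an orthonormal basis of its range stored as TTNs.

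Let $Q_v$ be the identity if $v$ is a leaf, and otherwise the tensor product of the projectors at the two children of $v$. We already have a TTN basis for the range of $Q_v$. Consider the operator
\[
M_v=Q_v\,Z^{(v)}Z^{(v)\dagger}\,Q_v
\]
on this range. Its entry between basis vectors $a,b$ is
\[
\sum_{x,x',z}\overline{a(x)}\,Z(x,z)\,\overline{Z(x',z)}\,b(x').
\]
This is a sum of at most 16 networks of TTNs without free indices, and in each of them the product of the norms is at most $B^2$. So by lemma \ref{sample}(ii) we can find a Hermitian $\widetilde M_v$ with $\|\widetilde M_v-M_v\|_\infty\leq\tau^2$, in time polynomial in the rank of $Q_v$ and the other parameters. Let $P_v\leq Q_v$ project onto the eigenvectors of $\widetilde M_v$ with eigenvalue greater than $2\tau^2$.

As a quadratic form, $M_v$ is at least $\tau^2$ on the range of $P_v$ and at most $3\tau^2$ on the range of $Q_v-P_v$. Since ${\rm tr}\,M_v\leq B^2$ we get
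\begin{equation}\label{two}
{\rm rank}\,P_v\leq B^2/\tau^2,\qquad \|(Q_v-P_v)Z^{(v)}\|_\infty\leq2\tau .
\end{equation}
In particular every $Q_v$ has rank at most $\max(d,B^4/\tau^4)$. The coefficients of the retained eigenvectors form one new tensor at $v$, and this gives the required TTN basis.

Let $P$ be the projector at the root. Using lemma \ref{sample}(ii) again, estimate the coefficients of $PZ$ in its basis. This gives a TTN $\widehat Z$ of the stated size with $\|\widehat Z-PZ\|\leq\tau$. There are polynomially many estimates in all, so we can make all of them correct with probability at least $1-\beta$.

To prove eq.\ (\ref{roundeq}), list the nodes as $v_1,v_2,\ldots$ with children before parents, and extend each $P_v$ by the identity on the other indices. These projectors commute, because any two have either disjoint sets of indices or nested ranges. Let $\Pi_0$ be the identity and $\Pi_j=P_{v_1}\cdots P_{v_j}$, so that the last of these is $P$. Then
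\[
\Pi_{j-1}-\Pi_j=(Q_{v_j}-P_{v_j})\otimes\Pi'
\]
for a projector $\Pi'$ on the indices not below $v_j$. By eq.\ (\ref{two}), the tensor $(\Pi_{j-1}-\Pi_j)Z$ has operator norm at most $2\tau$ across the cut at $v_j$. Its inner product with an $N$-tame $X$ is therefore at most $2\tau N$ in modulus. There are fewer than $2m$ nodes, so $E=Z-PZ$ satisfies $|\langle X,E\rangle|\leq4m\tau N$. As $E$ is orthogonal to $PZ$,
\[
\|PZ-X\|^2=\|Z-X\|^2-\|E\|^2+2\,{\rm Re}\langle X,E\rangle\leq\|Z-X\|^2+8m\tau N .
\]
Replacing $PZ$ by $\widehat Z$ adds at most $2\tau(B+N)+\tau^2$. The total increase is at most $11m\tau(N+B)=\gamma$. $\Box$

\section{Contracting linear networks of small norm}\label{contract}

Fix a network of explicitly stored tensors $T_1,\ldots,T_m$, with $S$ entries in total. For a nonempty set $A$ of these tensors, let $X_A$ be their product, summed over the summed indices that occur only in $A$. Write $I_A$ for the remaining indices of $X_A$. A {\em contraction tree} is a rooted binary tree whose leaves are the tensors, and again we identify nodes with sets of leaves. Exact contraction computes every $X_u$, at a cost governed by the number of its entries. The following theorem replaces that number by a norm.

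\begin{theorem}\label{net}
Suppose we are given a network, a contraction tree and a number $K\geq2$ such that
\begin{equation}\label{promise}
\|X_u\|\leq K\quad\mbox{and}\quad\|X_{u\setminus v}\|\leq K\qquad\mbox{for all nodes $u$ and all nodes $v\subsetneq u$.}
\end{equation}
Then in time $\poly(S,K,1/\eps,\log(1/\beta))$ we can compute a TTN which, with probability at least $1-\beta$, is within Euclidean distance $\eps$ of the value of the network.
\end{theorem}

\noindent {\bf Remark:} the condition on the differences $u\setminus v$ cannot be dropped unless BPP$=$BQP. Indeed, if the network for an amplitude of an arbitrary circuit is contracted in time order, one tensor at a time, then every $X_u$ has norm at most 2. $\Box$

\medskip
For disjoint sets $A,A'$ and tensors $F$ on $I_A$ and $G$ on $I_{A'}$, let $F*G$ be the tensor on $I_{A\cup A'}$ obtained by multiplying them and summing over the other indices. Each of those other indices occurs in both factors, so lemma \ref{sample}(i) gives $\|F*G\|\leq\|F\|\,\|G\|$. The product $*$ is bilinear, commutative and associative, and $X_A*X_{A'}=X_{A\cup A'}$.

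For each node $u$, attach every index of $I_u$ to the first leaf of $u$ in which it occurs. This distributes $I_u$ over the subtree at $u$, with $d\leq S$. For $v\subsetneq u$ we have $X_u=X_v*X_{u\setminus v}$. The indices attached below $v$ occur in the first factor, and the others occur in the second. Lemma \ref{trace} therefore shows that
\begin{equation}\label{tame}
X_u\mbox{ is $K^2$-tame on the subtree at $u$.}
\end{equation}

So each $X_u$ is close to a small TTN, and it is natural to contract and round alternately. Existing numerical methods work in this way \cite{Pan,Ma,MP}. However, the available bounds allow the error to grow by a factor of order $K$ at each level of the tree, and this does not give a polynomial algorithm. We will instead regard all the $X_u$ as the solution of a single system of equations. Condition (\ref{promise}) makes this system well conditioned, so gradient descent reduces the errors at all nodes together, and lemma \ref{round} keeps the iterates small. The idea of combining a contracting iteration with thresholding of hierarchical tensors is taken from work on linear operator equations, notably that of Bachmayr and Schneider \cite{BS}.

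Write $u_0,u_1$ for the children of an internal node $u$. Let $\cu$ be a set of internal nodes that contains all internal descendants of its members. We consider families $Y=(Y_u)_{u\in\cu}$, where $Y_u$ is a tensor on $I_u$, with norm $\|Y\|^2=\sum_u\|Y_u\|^2$. The exact family $(X_u)$ is denoted by $X$. Define the residual and its derivative by
\[
r(Y)_u=Y_u-Y_{u_0}*Y_{u_1},\qquad (J_Yh)_u=h_u-h_{u_0}*Y_{u_1}-Y_{u_0}*h_{u_1},
\]
with the convention that $Y_v=T_v$ and $h_v=0$ when $v$ is a leaf. Put
\[
\rho=\frac1{8mK},\qquad\eta=\frac1{32K^2},\qquad\lambda=\frac1{64m^2K^4}.
\]

\begin{lemma}\label{step}
If $\|Y-X\|\leq\rho$ then $Z=Y-\eta\,J_Y^\dagger r(Y)$ satisfies
\[
\|Z-X\|^2\leq(1-\lambda)\|Y-X\|^2 .
\]
\end{lemma}

\noindent {\bf Proof:} Let $e=Y-X$, $g=J_Xe$ and $q_u=e_{u_0}*e_{u_1}$. Expanding the products gives
\[
r(Y)=g-q,\qquad J_Ye=g-2q .
\]
By the definition of $g$ we have $e_u=g_u+e_{u_0}*X_{u_1}+X_{u_0}*e_{u_1}$. Induction and associativity then give
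\[
e_u=g_u+\sum_{v\in\cu,\ v\subsetneq u}g_v*X_{u\setminus v}.
\]
By condition (\ref{promise}), $\|e_u\|\leq K\sum_v\|g_v\|\leq K\sqrt m\,\|g\|$, and hence
\begin{equation}\label{cond}
\|e\|\leq mK\|g\| .
\end{equation}
Also $\|q\|^2\leq\sum_u\|e_{u_0}\|^2\|e_{u_1}\|^2\leq\|e\|^4$, so $\|q\|\leq\rho\,mK\|g\|=\|g\|/8$. Therefore
\[
{\rm Re}\langle e,J_Y^\dagger r(Y)\rangle={\rm Re}\langle g-2q,\,g-q\rangle\geq\|g\|^2-3\|g\|\,\|q\|\geq\tfrac12\|g\|^2 .
\]
Every $Y_v$ has norm at most $K+1$ and each node has at most one parent, so $J_Y$ has operator norm at most $1+\sqrt2(K+1)\leq3K$. Thus $\|J_Y^\dagger r(Y)\|\leq3K\cdot\frac98\|g\|\leq4K\|g\|$. Combining these bounds,
\[
\|Z-X\|^2\leq\|e\|^2-\eta\|g\|^2+16\eta^2K^2\|g\|^2=\|e\|^2-\frac{\|g\|^2}{64K^2},
\]
and eq.\ (\ref{cond}) completes the proof. $\Box$

\medskip
\noindent {\bf Proof of theorem \ref{net}:} We may assume $m\geq2$. Put
\[
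\delta=\min\Big(\eps,\frac1{32mK^2}\Big),\qquad\gamma=\frac{\lambda\delta^2}{2m},\qquad\ell=\Big\lceil\frac1\lambda\ln\frac2{\delta^2}\Big\rceil .
\]
Every $Y_u$ will be stored as a TTN. Below, ``rounding'' at $u$ means applying lemma \ref{round} on the subtree at $u$, with $N=K^2$, $B=32K^3$ and this $\gamma$.

We first check that the components of $Z$ in lemma \ref{step} can be rounded. Let $u\in\cu$ have parent $\hat u$ and sibling $u'$, and let $L$ be the linear map $h\mapsto h*Y_{u'}$ from tensors on $I_u$ to tensors on $I_{\hat u}$. Then
\[
Z_u=(1-\eta)Y_u+\eta\,Y_{u_0}*Y_{u_1}+\eta\,L^\dagger Y_{\hat u}-\eta\,L^\dagger(Y_u*Y_{u'}),
\]
where the last two terms are omitted if $u$ has no parent in $\cu$. The adjoint $L^\dagger$ multiplies a tensor on $I_{\hat u}$ by $\overline{Y_{u'}}$ and sums over the indices outside $I_u$. Each such index lies in both $I_{\hat u}$ and $I_{u'}$, and each index of $I_u$ lies in at least one of them. So, after renaming the indices summed inside $Y_u*Y_{u'}$, each term is the value of a network of at most three TTNs with free indices $I_u$. These TTNs have norm at most $2K$, so $B=4(2K)^3$ is a valid bound.

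An {\em update} computes the rounding of $Z_u$ for every $u\in\cu$ and takes these as the new family $Y'$. If $\|Y-X\|\leq\rho$ then lemma \ref{step} and eqs.\ (\ref{roundeq}) and (\ref{tame}) give
\[
\|Y'-X\|^2\leq(1-\lambda)\|Y-X\|^2+\lambda\delta^2/2 .
\]
Since $\delta\leq\rho$, the error stays at most $\rho$. After $\ell$ updates its square is at most $e^{-\lambda\ell}+\delta^2/2\leq\delta^2$.

Now start with $\cu$ empty and add the internal nodes one at a time, children before parents, maintaining $\|Y-X\|\leq\delta$. To add $u$, let $Y_u$ be the rounding of $Y_{u_0}*Y_{u_1}$. Before rounding, this product is within $2K\delta+\delta^2\leq3K\delta$ of $X_u$. So the enlarged family has squared error at most
\[
\delta^2+9K^2\delta^2+\gamma\leq16K^2\delta^2\leq\rho^2 ,
\]
and $\ell$ updates bring the error back to at most $\delta$. When the root has been added we output its TTN.

There are at most $m(1+m\ell)$ roundings, and we divide the failure probability $\beta$ equally among them. The size bound in lemma \ref{round} does not depend on the size of its input, so all stored TTNs obey a single bound $\poly(S,K,1/\eps)$. The whole computation therefore takes polynomial time. We impose this time bound as a cutoff, so that it also holds if an estimate fails or if condition (\ref{promise}) is false. $\Box$

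\section{Simulating computations using networks of small norm}\label{simul}

We turn a circuit into a network with one tensor for each dot and one summed index for each wire and rung. The dot of a 1-qubit gate carries its matrix. The two dots of a gate $U$ carry $\sqrt{c_a}\,A_a$ and $\sqrt{c_a}\,B_a$ from eq.\ (\ref{kak}), where $a$ is the index on the rung. The layout serves as the contraction tree. An edge leaving $u\setminus v$ must leave $u$ or leave $v$, so every set $A$ appearing in condition (\ref{promise}) has
\begin{equation}\label{2W}
w(A)\leq2W .
\end{equation}

Consider any set $A$ of dots, and let $\alpha$ be an assignment to the indices on the wires and rungs leaving $A$. Regard each maximal run of consecutive dots of $A$ along a line as a separate qubit. A run begins at a circuit input or at a wire leaving $A$, and it ends at a circuit output or at such a wire. Taken in time order, the dots of $A$ form a circuit on these qubits. A gate with both dots in $A$ acts as $U$, and a gate with only one acts as $\sqrt{c_a}$ times a 1-qubit unitary. This gives the following.

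\medskip
\noindent {\bf Fact 2:} for each $\alpha$ the dots of $A$ implement $\kappa_\alpha V_\alpha$ on the runs, where $V_\alpha$ is unitary and $\kappa_\alpha$ is the product of the numbers $\sqrt{c_a}$ on the rungs leaving $A$. Moreover $\sum_\alpha\kappa_\alpha^2=2^{w(A)}$, since each wire contributes a factor 2 and each rung a factor $\sum_ac_a$.
\medskip

\noindent {\bf Proof of theorem \ref{main}(a):} Absorb each input qubit into the first dot on its line and leave the output indices free. The value of the network is then the final state $\ket\phi$. The slice of $X_A$ at $\alpha$ is obtained by applying $\kappa_\alpha V_\alpha$ to a unit vector and projecting some of the runs onto basis vectors, so its norm is at most $\kappa_\alpha$. Hence $\|X_A\|^2\leq2^{w(A)}$, and by eq.\ (\ref{2W}) theorem \ref{net} applies with $K=2^{W+1}$.

With failure probability $\eps/2$ we obtain a TTN within $\eps/4$ of $\ket\phi$. After normalisation it is within $\eps/2$ of $\ket\phi$, and the total variation distance between the measurement distributions of two unit vectors is at most their Euclidean distance. We sample from the TTN using fact 1. $\Box$

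\medskip
For part (b) write $M=\cc^\dagger(O_1\otimes\cdots\otimes O_n)\,\cc$. Replace the tensor at each dot by its product with a complex conjugate copy on separate indices. At the last dot of line $i$, join the two output indices through $O_i$. If the input indices are left open, the resulting network has value $\bra yM\ket x$.

Fix assignments $\alpha,\alpha'$ to the two copies of the indices leaving $A$. By fact 2 the dots of $A$ then contract to $\kappa_\alpha\kappa_{\alpha'}R$, where $R$ is an operator on the inputs whose first dots lie in $A$. This $R$ is a submatrix of $V_{\alpha'}^\dagger O'V_\alpha$, where $O'$ is a tensor product of operators $O_i$ and matrix units $\ket{b'}\bra b$. Thus
\begin{equation}\label{double}
\|R\|_\infty\leq1,\qquad\sum_{\alpha,\alpha'}(\kappa_\alpha\kappa_{\alpha'})^2=4^{w(A)}.
\end{equation}
We absorb blocks consisting of a single line into their first dots, which preserves eq.\ (\ref{double}). It remains to attach the entangled blocks so that they contribute nothing to the norms, however many of them are divided by $A$.

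\medskip
\noindent {\bf Proof of theorem \ref{main}(b1):} By the Schmidt decomposition, pair $j$ has state $\sum_{x_j}\sqrt{p_j(x_j)}\,\ket{x_jx_j}$ up to 1-qubit unitaries. Absorb these unitaries into the first gates on the two lines, which does not change any weight. Give the first dots of both lines the same summed ket index $x_j$ and the same summed bra index $y_j$, and multiply each of these two dots by
\[
\big(p_j(x_j)\,p_j(y_j)\big)^{1/4}.
\]
The value of the network is now $\bra\psi M\ket\psi$.

Fix $A,\alpha,\alpha'$. The pairs with both first dots in $A$ are contracted inside $X_A$. This takes the partial expectation of $R$ in a unit vector, and leaves an operator $R'$ with $\|R'\|_\infty\leq1$. Let $x,y$ list the indices of the pairs with exactly one first dot in $A$, and let $p$ be the product of their distributions $p_j$. The slice of $X_A$ at $\alpha,\alpha'$ has entries $\kappa_\alpha\kappa_{\alpha'}(p(x)p(y))^{1/4}R'_{yx}$. Every row and every column of $R'$ has norm at most 1, so
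\[
\sum_{x,y}\sqrt{p(x)p(y)}\;|R'_{yx}|^2\;\leq\;\sum_{x,y}\frac{p(x)+p(y)}2\,|R'_{yx}|^2\;\leq\;1 .
\]
By eq.\ (\ref{double}), $\|X_A\|^2\leq4^{w(A)}$. Theorem \ref{net} with $K=2\cdot4^W$ gives the required estimate. $\Box$

\medskip
\noindent {\bf Proof of theorem \ref{main}(b2):} Let there be $k$ GHZ blocks. For $x\in\{0,1\}^k$ let $\ket{\bar x}$ be the state in which every line of block $j$ holds $x_j$, so that $\ket\psi=2^{-k/2}\sum_x\ket{\bar x}$. Define
\[
f(x)=\sum_y\bra{\bar y}M\ket{\bar x}=2^{k/2}\bra\psi M\ket{\bar x}.
\]
For uniformly random $x$ we have
\[
\E f=\bra\psi M\ket\psi,\qquad\E|f|^2=\sum_x|\bra\psi M\ket{\bar x}|^2\leq1 .
\]
For fixed $x$, the number $f(x)$ is the value of our network with the ket inputs fixed, and with one summed bra index $y_j$ shared by all the first dots of block $j$.

Fix $A,\alpha,\alpha'$. Suppose that $A$ contains all the first dots of $k_1$ blocks, whose joint state is $\ket{\psi_1}$, and some but not all of the first dots of $k_2$ further blocks. Restrict $\bar x$ and $\bar y$ to the relevant inputs in $A$. The slice of $X_A$ at $\alpha,\alpha'$ has entries $\kappa_\alpha\kappa_{\alpha'}2^{k_1/2}\bra{\psi_1,\bar y}R\ket{\bar x}$ for $y\in\{0,1\}^{k_2}$. The $2^{k_1+k_2}$ possible vectors $\ket{\bar x}$ are orthonormal and equally likely, so
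\[
\E\sum_y2^{k_1}|\bra{\psi_1,\bar y}R\ket{\bar x}|^2\;\leq\;2^{-k_2}\sum_y\big\|R^\dagger\ket{\psi_1,\bar y}\big\|^2\;\leq\;1 .
\]
Hence $\E\|X_A\|^2\leq4^{w(A)}$, which is at most $16^W$ for the sets in condition (\ref{promise}). There are at most $4m^2$ such sets.

Draw $\nu=\lceil80/\eps^2\rceil$ independent strings $x$ and put $K^2=80m^2\nu\,16^W$. By Markov's inequality, condition (\ref{promise}) holds for all $\nu$ networks except with probability $1/20$. Use theorem \ref{net} to estimate each $f(x)$ to within $\eps/2$, with total failure probability $1/20$. By Chebyshev's inequality, the average of the true values is within $\eps/2$ of $\E f$ except with probability $1/20$. So the average of the estimates has error at most $\eps$ with probability at least $17/20$. $\Box$

\medskip
An ordering of the dots defines a layout whose nodes are the single dots and the initial segments of the ordering. A single dot always has $w\leq3$.

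\medskip
\noindent {\bf Proof of corollary \ref{cor1}:} The first layer prepares an input of type (b1), so we need only a layout for $\cc'$. Order its dots line by line, and in time order along each line. An initial segment ending on line $i$ is left by at most one wire, and by rungs only of gates that touch or cross line $i$. Hence $W\leq D+3$.

If the graph of gates and wires has treewidth $t\geq1$, we can find a rooted binary tree decomposition of width $O(t)$ in time $2^{O(t)}\poly(m)$, as in \cite{MS}. Assign each gate to the highest bag that contains it. At each bag, join the layouts of its children and then add its own gates one at a time, keeping the two dots of a gate as siblings. Every wire leaving a node formed in this way has an end at a gate in that bag. Each gate meets at most four wires, so $W=O(t)$. $\Box$

\medskip
We next show that part (b) cannot be made exact. The construction is the gate teleportation argument of Terhal and DiVincenzo \cite{TD}.

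\begin{proposition}\label{hard}
For circuits with $D\leq3$ and inputs of type (b1), computing output probabilities exactly is $\#$P-hard. If all their outputs can be sampled exactly in classical polynomial time then the polynomial hierarchy collapses.
\end{proposition}

\noindent {\bf Proof:} Take any circuit $\cc_0$ of 2-qubit gates with input $\ket{0\ldots0}$. Give each gate four adjacent lines of its own: two data lines, and an auxiliary line for each. Whenever an output of one gate feeds a later gate, prepare the corresponding auxiliary line of the first and data line of the second in $\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$. All other lines start in $\ket0$. Apply each gate to its data lines. Then rotate each auxiliary line that is in use, together with its data line, from the Bell basis to the standard basis. There are at most three gates in each group of four lines, so $D\leq3$.

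If there are $k$ Bell measurements then they all give $\phi^+$ with probability $4^{-k}$, and in that case the remaining data lines hold the output of $\cc_0$. So every output probability of $\cc_0$ is $4^k$ times an output probability of the new circuit, which gives the first claim. With postselection the new circuits simulate all postselected quantum computations, and the second claim follows by the argument of \cite{BJS}. $\Box$

\medskip
Finally we consider measurement based computation. A {\em controller with $s$ qubits of memory} visits the qubits of a resource state once each, in a fixed order. At each visit it applies a circuit to its memory, the visited qubit and at most $s$ fresh ancillas. The visited qubit and the ancillas are then discarded. At the end one memory qubit is measured. This includes any classical controller with $s$ bits of memory that chooses measurement bases adaptively, since each of its steps can be implemented with $2^{O(s)}$ gates.

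\begin{corollary}\label{cor2}
The output probability of such a process, with $m$ qubits and gates in total, can be estimated to within $\eps$ in time $\poly(m,2^s,1/\eps)$ in each of the following cases:\\
(i) the resource is a state of type (b1) or (b2), visited in any order;\\
(ii) the resource is a two dimensional rectangular cluster state of any size, visited row by row from left to right.
\end{corollary}

\noindent {\bf Proof:} (i) Order the dots by time. An initial segment is left by at most $2s+1$ wires and one rung.

(ii) Group the rows into strips $\{1,2\},\{3,4\},\ldots$. The controlled-$Z$ gates between different strips act on disjoint pairs, so applying them first gives an input of type (b1). Let $\cc$ consist of the controlled-$Z$ gates within strips, followed by the controller. Assign each dot of a controlled-$Z$ gate to its site, and each dot of the controller to the site being visited. Order the sites strip by strip, and within a strip column by column. Order the dots by site, and then by time.

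An initial segment is left by at most five controlled-$Z$ rungs, one rung of the controller, and $s+1$ wires belonging to the current site and its ancillas. Its controller dots form at most two intervals in time, one ending in each row of the current strip, and the first starts at the beginning of the computation. So each memory line is cut at most three times. Thus $W\leq4s+7$ and theorem \ref{main}(b) applies. $\Box$

\medskip
\noindent {\bf Remark:} Yoran and Short \cite{YS}, and Jozsa \cite{J}, showed that one-way computation is efficiently simulable if the cluster has logarithmic width, with no restriction on the controller. Corollary \ref{cor2} shows that, for row by row measurement with a one bit output, logarithmic memory suffices with no restriction on the cluster. Some bound on memory is needed unless BPP$=$BQP, because with polynomial memory both models are universal \cite{GC,RBB}. For the same reason, classical feed-forward in theorem \ref{main}(b) must be carried on wires that count towards $W$. $\Box$

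\medskip
\noindent {\bf Remark:} our norm estimates use the Schmidt form of the input blocks. We do not know whether theorem \ref{main}(b) holds for arbitrary three-qubit blocks or for arbitrary stabilizer inputs, or whether corollary \ref{cor1} holds with two uncounted layers. $\Box$

\end{document}
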